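\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\upL}{\mathrm L}
\newcommand{\upC}{\mathrm C}
\newcommand{\W}{\mathcal W}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\di}[1]{\,\mathrm d #1}

\begin{document}

\title[Spectral measures on Banach lattices]{Dilations, bicommutants, and multiplicity of spectral measures on Banach lattices}
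\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B40; Secondary 46B42, 47A20, 47L10}
\keywords{Spectral measure, Banach lattice, KB-space, positive representation, dilation, bicommutant, spectral multiplicity, scalar-type operator}

\begin{abstract}
On a Hilbert space, the existence of a spectral measure is followed by a model in terms of multiplication operators, by von Neumann's description of the bicommutant, and by the Hahn--Hellinger decomposition. Dieudonn\'e showed that the latter two fail on general Banach spaces. We establish counterparts of all three on Banach lattices, for spectral measures that need not be related to the ordering in any way.

Every spectral measure on a complemented subspace of a KB-space is a direct summand of a positive spectral measure on a KB-space. Its bicommutant is again the functional calculus of a spectral measure, and its hyperinvariant subspaces are complemented. In the separable case, it has a cyclic vector precisely when its functional calculus is maximal commutative. On an arbitrary Banach lattice, a spectral measure with $n$ generators is a direct sum of $n$ cyclic ones, which are unique up to weights and a measurable reordering.

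The scalar-type operators on $\upL^p$, $1\leq p<\infty$, are found to be those that are direct summands of multiplication operators on $\upL^p(\upL^2)$. Von Neumann's theorem in its original form holds on $\upL^p$ only for $p=1$ and $p=2$. For the other $p$, our description of the bicommutant is optimal.
\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:introduction}

\noindent The subject of this paper is the structure of spectral measures on Banach lattices. Hilbert spaces provide the model, so we recall that case first.

Let $\mu$ be a spectral measure on a separable Hilbert space. Write $\W(\mu)$ for the algebra of all operators $\int f\di\mu$ with $f$ bounded and measurable, and $\mu'$ and $\mu''$ for the commutant and the bicommutant of the range of $\mu$. Three classical theorems describe $\mu$.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item It can be realised by multiplication operators on a function space.
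\item We have $\mu''=\W(\mu)$. Moreover, $\mu'=\W(\mu)$ if and only if there is a cyclic vector.
\item The space is a direct sum of cyclic subspaces, in an essentially unique way.
\end{enumerate}

On Banach lattices, the \emph{existence} of spectral measures is well understood. De Jeu and Ruoff \cite{dJR} construct a positive spectral measure for a positive representation of $\upC_0(X)$ on a KB-space. De Jeu and Jiang \cite{dJJ} derive this, together with the spectral theorems for Hilbert spaces and JBW-algebras, from one order-theoretical principle, and they describe $\W(\mu)$ by ups and downs. Positivity is a hypothesis in both papers. A bounded representation on a KB-space has a spectral measure as well, but this measure may have nothing to do with the ordering. The Haar and Littlewood--Paley decompositions of $\upL^p$ for $1<p<\infty$ are examples.

Much less is known about the \emph{structure} of such measures. On general Banach spaces, (B) is false \cite{D1}, and (C) fails already when there are two generators \cite{D2}. The multiplicity theory of Bade (see \cite{Bade} and \cite[Section~XVIII.3]{DS}) and later work such as \cite{KO} have therefore had to do without a decomposition. The positive results closest to ours concern special cases. McCarthy and Tzafriri \cite{MT} treat $\upL^1$-spaces and $\upL^\infty$-spaces. Casazza and Kalton \cite{CK} show that, in a space with local unconditional structure, an unconditional decomposition into subspaces of bounded dimension can be refined to an unconditional basis; this is the existence part of (C) for atomic measures of bounded multiplicity. De Pagter and Ricker \cite{dPR} study (B) for algebras that consist of multiplication operators to begin with. They obtain a bicommutant theorem on fully symmetric function spaces, and show that it can fail on others. We know of no versions of (A), (B), or (C) for general spectral measures even on $\upL^p$ with $1<p<\infty$ and $p\neq 2$.

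We shall prove the following counterparts.
\begin{enumerate}[label=\textup{(\Alph*$'$)}]
\item Every spectral measure on a KB-space is, up to similarity, a direct summand of a \emph{positive} spectral measure on a KB-space (Theorem~\ref{res:dilation}).
\item For every spectral measure $\mu$ on a KB-space, there is a spectral measure $\widehat\mu$ on the same space such that $\mu''=\W(\widehat\mu)$ (Theorem~\ref{res:bicommutant}). In the separable case, $\mu'=\W(\mu)$ if and only if there is a cyclic vector (Theorem~\ref{res:cyclic}).
\item If a spectral measure on an arbitrary Banach lattice has $n$ generators, then the space is a direct sum of $n$ cyclic subspaces. These are unique up to weights and a measurable reordering (Theorem~\ref{res:hahn_hellinger}).
\end{enumerate}
All three remain true on complemented subspaces of the lattices in question. By (A$'$), the positive representations of \cite{dJR,dJJ} contain all bounded representations on KB-spaces as summands. By (C$'$), the phenomenon in \cite{D2} cannot occur on a Banach lattice. The passage to $\widehat\mu$ in (B$'$) is unavoidable: on $\upL^p$ with $1<p<\infty$ and $p\neq2$, the bicommutant can be \emph{any} commutative von Neumann algebra with separable predual that contains $\W(\mu)\simeq\upL^\infty[0,1]$ as a unital von Neumann subalgebra (Theorem~\ref{res:realisation}).

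\medskip

\noindent We now describe the contents of the sections.

Section~\ref{sec:preliminaries} fixes the terminology and lists the standard results that we use.

Section~\ref{sec:dilations} contains the proof of (A$'$). Square functions and an ultraproduct yield a dilation that only returns to the bidual of the original space. The main point is to show that it returns to the space itself. This is a question of weak compactness, which we settle by using the preliminary dilation once more.

In Section~\ref{sec:bicommutants}, the bicommutant is lifted to the centre of a minimal dilation. This gives (B$'$). The dilation also shows that hyperinvariant subspaces are complemented.

Section~\ref{sec:multiplicity} is devoted to (C$'$). The preliminary dilation represents the identity, fibre by fibre, as an integral of operators of rank one. A measurable choice among these gives a bounded projection onto a cyclic subspace.

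In Section~\ref{sec:spectral_theorem}, the results are assembled into one spectral theorem for bounded algebra homomorphisms. Section~\ref{sec:Lp} deals with $\upL^p$-spaces. The examples in Section~\ref{sec:examples} show that the theory does not extend to uncomplemented subspaces of $\upL^p$, and that order continuity of the norm is not enough for a dilation.

\section{Preliminaries}\label{sec:preliminaries}

\noindent The scalar field $\KK$ is $\mathbb R$ or $\mathbb C$; a complex Banach lattice is the complexification of a real one. Operators are linear and bounded, and subspaces of Banach spaces are closed unless they are said to be dense. The dual of $E$ is $E^*$, and the commutant of a set $\mathcal S$ of operators on $E$, in the algebra of all operators on $E$, is $\mathcal S'$. For $a,b\in\KK^k$, we set $a\cdot b=\sum_i a_ib_i$ and $\abs a=\max_i\abs{a_i}$.

A series $\sum_n z_n$ in a Banach space is \emph{weakly unconditionally Cauchy} (wuC) when the finite sums $\sum_{n\leq N}\pm z_n$ form a bounded set. If the space does not contain $c_0$, then $z_n\to0$ by the Bessaga--Pe\l czy\'nski theorem.

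\subsection{Banach lattices}\label{subsec:lattices}

Our general references are \cite{AB,LT,Sch}. Let $F$ be a Banach lattice. For $y,y_1,\dotsc,y_n\in F$ and $y^*,y_1^*,\dotsc,y_n^*\in F^*$, we have
\begin{align}
\pair{\abs y,\abs{y^*}}&=\sup\{\abs{\pair{z,y^*}}:\abs z\leq\abs y\},\label{eq:modulus}\\
\sum_i\pair{\abs{y_i},\abs{y_i^*}}&\leq\Big\langle\Big(\sum_i\abs{y_i}^2\Big)^{1/2},\Big(\sum_i\abs{y_i^*}^2\Big)^{1/2}\Big\rangle,\label{eq:schwarz}\\
\Big(\sum_i\abs{y_i}^2\Big)^{1/2}&\leq 2\operatorname*{Ave}_{\varepsilon_i=\pm1}\Big\lvert\sum_i\varepsilon_iy_i\Big\rvert.\label{eq:khintchine}
\end{align}
The last two are the lattice forms of the Cauchy--Schwarz and Khintchine inequalities; see \cite[Section~1.d]{LT}. With the coordinatewise ordering and the norm $\norm{(\sum_i\abs{y_i}^2)^{1/2}}$, the space $F^n$ is a Banach lattice $F(\ell^2_n)$.

A \emph{Banach function space} over a finite measure space is an ideal of measurable functions with full support and a complete lattice norm. An operator between two such spaces that commutes with the multiplications by characteristic functions is the multiplication by a measurable function. This function is essentially bounded if the two spaces coincide.

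Suppose that $F$ has an order continuous norm. Then every closed ideal is the range of a band projection. The space $F$ is the closed span of pairwise disjoint bands, each of which is a Banach function space between $\upL^\infty$ and $\upL^1$ of a probability space, with all functionals given by integration against functions; see \cite[Proposition~1.a.9 and Theorem~1.b.14]{LT}. The \emph{centre} $Z(F)$ consists of the operators $c$ such that $\abs{cy}\leq r\abs y$ for some $r\geq0$ and all $y$. As a Banach lattice algebra, it is a space $\upC(L)$. It is both the commutant and the norm closed span of the band projections. If $\abs z\leq\abs y$, then $z=cy$ for some $c\in Z(F)$.

A \emph{KB-space} is a Banach lattice in which norm bounded increasing sequences converge; equivalently, it does not contain $c_0$; equivalently, it is weakly sequentially complete. Its norm is order continuous. Reflexive Banach lattices and $\upL^1$-spaces are examples. KB-spaces have Pe\l czy\'nski's property (V$^*$), which is the following statement; see \cite{SS}.

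\begin{theorem}\label{res:Vstar}
Let $A$ be a bounded subset of a KB-space $F$. If $\sup_{y\in A}\abs{\pair{y,y_n^*}}\to0$ for every wuC series $\sum_ny_n^*$ in $F^*$, then $A$ is relatively weakly compact.
\end{theorem}

The same is then true for every subspace of a KB-space.

A Banach space $E$ has \emph{local unconditional structure}, in the sense of Gordon and Lewis, when $E^{**}$ is isomorphic to a complemented subspace of a Banach lattice $F$; see \cite{FJT}. In this case, there are operators
\begin{equation}\label{eq:lust}
U\colon E\to F\quad\text{and}\quad V\colon E^*\to F^*\quad\text{with}\quad\pair{Ux,Vx^*}=\pair{x,x^*}.
\end{equation}
Banach lattices have local unconditional structure, and the property passes to complemented subspaces.

\subsection{Spectral measures}\label{subsec:spectral_measures}

Let $(X,\Omega)$ be a measurable space. A \emph{spectral measure} on a Banach space $E$ is a map $\mu$ from $\Omega$ into the operators on $E$ which is $\sigma$-additive in the strong operator topology, and for which $\mu(X)=I$ and $\mu(\Delta_1\cap\Delta_2)=\mu(\Delta_1)\mu(\Delta_2)$. On a Banach lattice, its values are positive precisely when they are band projections. Two spectral measures are \emph{similar} when an isomorphism of Banach spaces intertwines them.

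The following facts can be found in \cite[Chapters~XV and~XVII]{DS}, \cite[Chapter~I]{DU}, and \cite[Section~V.3]{Sch}. The map $f\mapsto I_\mu(f)=\int f\di\mu$ is a bounded algebra homomorphism on the bounded measurable functions. We write $M$ for its norm and $\W(\mu)$ for its image. This image is norm closed, and its idempotents are the $\mu(\Delta)$. An operator of the form $I_\mu(f)$ for some $\mu$ and $f$ is \emph{of scalar type}. For $x\in E$, the set $\{\mu(\Delta)x:\Delta\in\Omega\}$ is relatively weakly compact.

A subspace is \emph{invariant} when it is invariant under $\mu(\Omega)$, and \emph{hyperinvariant} when it is invariant under $\mu'=\mu(\Omega)'$. A set of vectors \emph{generates} the smallest invariant subspace that contains it. A subspace $E(x)$ that is generated by one vector $x$ is \emph{cyclic}.

If $E$ is countably generated, then $\mu$ has a \emph{control measure}, that is, a finite positive measure $m$ with the same null sets. Every cyclic subspace is then isomorphic to an order continuous Banach function space over a measurable subset of $(X,m)$, in such a way that $\mu(\Delta)$ becomes the multiplication by $\chi_\Delta$. Conversely, each such function space is cyclic. For $x\in E$ and $x^*\in E^*$, we define $[x,x^*]\in\upL^1(m)$ by
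\[
\int_\Delta[x,x^*]\di m=\pair{\mu(\Delta)x,x^*}.
\]
This is a bounded bilinear map, and $[I_\mu(f)x,x^*]=f[x,x^*]=[x,I_\mu(f)^*x^*]$.

\section{Positive dilations}\label{sec:dilations}

\noindent Throughout this section, $\mu$ is a spectral measure on a Banach space $E$.

\begin{definition}
A \emph{positive dilation} of $\mu$ consists of a Banach lattice $G$ with an order continuous norm, a positive spectral measure $\nu$ on $G$, and operators $J\colon E\to G$ and $R\colon G\to E$ such that
\begin{equation}\label{eq:dilation}
RJ=I,\qquad J\mu(\Delta)=\nu(\Delta)J,\qquad\mu(\Delta)R=R\nu(\Delta)
\end{equation}
for $\Delta\in\Omega$. It is \emph{minimal} when the ideal that is generated by $JE$ is dense in $G$, and the kernel of $R$ contains no non-zero ideal.
\end{definition}

Thus $JR$ is a projection in $\nu'$, and $\mu$ is similar to the restriction of $\nu$ to its range.

We begin with a weaker, finitely additive, form of a dilation. The use of square functions in its proof is a familiar device for unconditional bases and Boolean algebras of projections; see \cite[Section~1.d]{LT}, \cite{CK}, and \cite{Gil}.

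\begin{proposition}\label{res:preliminary_dilation}
Suppose that $E$ has local unconditional structure. Then there exist a Banach lattice $G$, a homomorphism $\nu$ of Boolean algebras from $\Omega$ into the band projections on $G$, and operators $J\colon E\to G$ and $K\colon E^*\to G^*$ such that
\[
\pair{Jx,Kx^*}=\pair{x,x^*},\qquad J\mu(\Delta)=\nu(\Delta)J,\qquad K\mu(\Delta)^*=\nu(\Delta)^*K
\]
for $x\in E$, $x^*\in E^*$, and $\Delta\in\Omega$.
\end{proposition}

\begin{proof}
Take $F$, $U$, and $V$ as in \eqref{eq:lust}. For a finite measurable partition $\alpha$ of $X$, set $G_\alpha=F(\ell^2(\alpha))$ and
\[
J_\alpha x=(U\mu(\Delta)x)_{\Delta\in\alpha}\in G_\alpha,\qquad K_\alpha x^*=(V\mu(\Delta)^*x^*)_{\Delta\in\alpha}\in G_\alpha^*.
\]
By \eqref{eq:schwarz} and \eqref{eq:khintchine}, $\norm{J_\alpha}\leq2M\norm U$ and $\norm{K_\alpha}\leq2M\norm V$. Furthermore,
\[
\pair{J_\alpha x,K_\alpha x^*}=\sum_{\Delta\in\alpha}\pair{\mu(\Delta)^2x,x^*}=\pair{x,x^*}.
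\]
For $\Gamma\in\Omega$, let $\nu_\alpha(\Gamma)$ be the projection of $G_\alpha$ onto the coordinates $\Delta$ with $\Delta\subseteq\Gamma$. On the algebra of sets that is generated by $\alpha$, the map $\nu_\alpha$ is a homomorphism, and $J_\alpha\mu(\Gamma)=\nu_\alpha(\Gamma)J_\alpha$ and $K_\alpha\mu(\Gamma)^*=\nu_\alpha(\Gamma)^*K_\alpha$.

Choose an ultrafilter $\mathcal U$ on the set of partitions that contains, for each $\alpha$, the set of refinements of $\alpha$. Let $G$ be the ultraproduct of the $G_\alpha$ along $\mathcal U$. Set $Jx=(J_\alpha x)_\alpha$, $\nu(\Gamma)(y_\alpha)_\alpha=(\nu_\alpha(\Gamma)y_\alpha)_\alpha$, and
\[
\pair{(y_\alpha)_\alpha,Kx^*}=\lim_{\mathcal U}\pair{y_\alpha,K_\alpha x^*}.
\]
Each $\nu(\Gamma)$ is an idempotent between $0$ and $I$, hence a band projection. Each of the required identities holds for all sufficiently fine $\alpha$, and therefore in the ultraproduct.
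\end{proof}

The operator $K$ corresponds to an operator from $G$ into $E^{**}$. To bring its values back into $E$, we need the following.

\begin{lemma}\label{res:wuC}
Let $A$ be a relatively weakly compact subset of a Banach lattice $G$, and let $\sum_ny_n^*$ be a wuC series in $G^*$. Then $\sup_{y\in A}\pair{\abs y,\abs{y_n^*}}\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:khintchine}, the increasing sequence $(\sum_{n\leq N}\abs{y_n^*}^2)^{1/2}$ is norm bounded. Let $s\in G^*$ be its weak$^*$ limit. Then $\sum_nt_n\abs{y_n^*}\leq s$ for all finitely supported $(t_n)$ in the unit ball of the real space $\ell^2$. Hence $\abs{y_n^*}\leq s$, and $\sum_n\pair{u,\abs{y_n^*}}^2\leq\pair{u,s}^2$ for $u\in G^+$. In particular, $\pair{u,\abs{y_n^*}}\to0$.

The Hausdorff completion of $G$ for the seminorm $y\mapsto\pair{\abs y,s}$ is an $\upL^1$-space, in which the image of $A$ is relatively weakly compact. Take $\varepsilon>0$. By the Dunford--Pettis theorem and density, there is a $u\in G^+$ such that $\pair{(\abs y-u)^+,s}\leq\varepsilon$ for all $y\in A$. Then $\pair{\abs y,\abs{y_n^*}}\leq\pair{u,\abs{y_n^*}}+\varepsilon$ for $y\in A$, and the lemma follows.
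\end{proof}

With Theorem~\ref{res:Vstar}, this gives the known fact that the solid hull of a relatively weakly compact subset of a KB-space is relatively weakly compact.

\begin{proposition}\label{res:return}
Let $F$ be a KB-space, and let $U\colon E\to F$ and $Q\colon F\to E$ be operators with $QU=I$. Carry out the construction in Proposition~\ref{res:preliminary_dilation} with $V=Q^*$, and let $G_0$ be the closed ideal of $G$ that is generated by $JE$. Then there is an operator $R\colon G_0\to E$ such that $\pair{Ry,x^*}=\pair{y,Kx^*}$ for $y\in G_0$ and $x^*\in E^*$. With $\nu$ restricted to $G_0$, the relations \eqref{eq:dilation} hold.
\end{proposition}

\begin{proof}
The formula defines an operator $R\colon G\to E^{**}$, and we only have to show that $RG_0\subseteq E$. By the Riesz decomposition property, it suffices to consider $y\in G$ with $0\leq y\leq\abs{Jx}$ for some $x\in E$. Such an element has a representative $(y_\alpha)_\alpha$ with $0\leq y_\alpha\leq\abs{J_\alpha x}$. Write $y_\alpha=(y_{\alpha,\Delta})_{\Delta\in\alpha}$, and set
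\[
x_\alpha=\sum_{\Delta\in\alpha}\mu(\Delta)Qy_{\alpha,\Delta}\in E.
\]
Then $\pair{x_\alpha,x^*}=\pair{y_\alpha,K_\alpha x^*}$, so that $Ry$ is the weak$^*$ limit of the bounded family $(x_\alpha)_\alpha$ along $\mathcal U$. It remains to show that this family is relatively weakly compact in $E$.

Let $f$ and $g$ range over the measurable functions with values $\pm1$. The set of all $UI_\mu(f)x$ is relatively weakly compact, and hence so is its solid hull $A$ in $F$. Let $\sum_nx_n^*$ be a wuC series in $E^*$. Using \eqref{eq:schwarz} and \eqref{eq:khintchine} in the second step, \eqref{eq:modulus} in the third, and Proposition~\ref{res:preliminary_dilation} in the fourth, we obtain
\begin{align*}
\abs{\pair{x_\alpha,x_n^*}}
&\leq\sum_{\Delta\in\alpha}\pair{\abs{U\mu(\Delta)x},\abs{Q^*\mu(\Delta)^*x_n^*}}\\
&\leq4\sup_{f,g}\,\pair{\abs{UI_\mu(f)x},\abs{Q^*I_\mu(g)^*x_n^*}}\\
&=4\sup_{z\in A}\sup_g\,\abs{\pair{I_\mu(g)Qz,x_n^*}}\\
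&=4\sup_{z\in A}\sup_g\,\abs{\pair{I_\nu(g)JQz,Kx_n^*}}\\
&\leq4\sup_{z\in A}\,\pair{\abs{JQz},\abs{Kx_n^*}}.
\end{align*}
The last expression does not depend on $\alpha$. It tends to zero by Lemma~\ref{res:wuC}, applied in $G$ to the set $JQA$ and the series $\sum_nKx_n^*$. Theorem~\ref{res:Vstar} completes the proof.
\end{proof}

\begin{theorem}[Positive dilations]\label{res:dilation}
Every spectral measure on a complemented subspace of a KB-space has a minimal positive dilation on a KB-space.
\end{theorem}

\begin{proof}
Take $G_0$, $\nu$, $J$, and $R$ as in Proposition~\ref{res:return}. We renorm as in \cite{FJT} and \cite{GJ}. By the Riesz decomposition property,
\[
\rho(y)=\sup\{\norm{Rz}:\abs z\leq\abs y\}
\]
is a lattice seminorm on $G_0$, and $\norm{Ry}\leq\rho(y)\leq\norm R\norm y$. Let $G_1$ be the Hausdorff completion of $(G_0,\rho)$. It is a Banach lattice. The operators $J$ and $R$ and the band projections $\nu(\Delta)$ induce operators and band projections for $G_1$, which we denote by the same symbols, and which satisfy \eqref{eq:dilation}.

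We show that $G_1$ is a KB-space. Let $\sum_nd_n$ be a series with positive terms and bounded partial sums in $G_1$, and suppose that it diverges. After grouping terms and a summable perturbation, we may assume that $d_n\in G_0^+$ and that $\rho(d_n)>\delta>0$ for all $n$. Choose $z_n$ with $\abs{z_n}\leq d_n$ and $\norm{Rz_n}>\delta$. Since $\norm{\sum_{n\leq N}\pm Rz_n}\leq\rho(\sum_{n\leq N}d_n)$, the series $\sum_nRz_n$ is wuC. This is impossible, because $E$ does not contain $c_0$.

If $\abs y\leq\abs{Jx}$ and $\Delta_n\downarrow\emptyset$, then $\abs{\nu(\Delta_n)y}\leq\abs{J\mu(\Delta_n)x}$, so that $\nu(\Delta_n)y\to0$. Such elements $y$ span a dense subspace of $G_1$. Hence $\nu$ is a spectral measure, and the first condition for minimality holds. Finally, $y\mapsto\sup\{\norm{Rz}:z\in G_1,\ \abs z\leq\abs y\}$ is a seminorm on $G_1$ that is dominated by the norm and agrees with it on the image of $G_0$. It therefore equals the norm, and $R$ vanishes on no non-zero ideal.
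\end{proof}

\begin{remark}
Freeman, Hu, Liu, and Shen \cite{FHLS} dilate operator-valued measures to spectral measures on function spaces, under the hypothesis that a dilation with a cyclic vector exists. Theorem~\ref{res:dilation} has no hypothesis on the measure, and $\nu$ is in general not cyclic.
\end{remark}

\section{Commutants and bicommutants}\label{sec:bicommutants}

\noindent A positive dilation provides many elements of $\mu'$: if $b$ is a band projection on $G$, then $b$ commutes with $\nu$, so that $RbJ\in\mu'$. All results in this section come from this observation. We need two preparations. The first is Fuglede's theorem for the centre, with Rosenblum's proof \cite{Ros}. The second is a lattice analogue of Arveson's lifting theorem \cite[Theorem~1.3.1]{Arv}.

\begin{lemma}\label{res:fuglede}
Let $G$ be a complex Banach lattice with an order continuous norm. If an operator $T$ commutes with $c\in Z(G)$, then it commutes with $\overline c$.
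\end{lemma}

\begin{proof}
For $\lambda\in\mathbb C$, the operator $u_\lambda=\exp(\lambda\overline c-\overline\lambda c)$ is an isometry, and $\exp(\lambda\overline c)T\exp(-\lambda\overline c)=u_\lambda Tu_\lambda^{-1}$. This entire function of $\lambda$ is bounded, hence constant. Now differentiate at $0$.
\end{proof}

\begin{proposition}\label{res:lifting}
Let $(G,\nu,J,R)$ be a minimal positive dilation of a spectral measure on $E$. Suppose that an operator $S$ on $E$ commutes with $RbJ$ for every band projection $b$ on $G$. Then there exists a $c\in Z(G)$ such that $cJ=JS$ and $Rc=SR$.
\end{proposition}

\begin{proof}
Decompose $G$ into bands that are Banach function spaces, as in Section~\ref{subsec:lattices}, and fix one of these. For $x\in E$, let $u_x$ be the component of $Jx$ in this band. For $x^*\in E^*$, let $v_{x^*}$ be the function that represents $R^*x^*$ on it. If $b$ corresponds to a measurable set $D$, then $\pair{RbJx,x^*}=\int_Du_xv_{x^*}$. The hypothesis therefore gives
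\begin{equation}\label{eq:cross}
u_{Sx}v_{x^*}=u_xv_{S^*x^*}
\end{equation}
almost everywhere, for all $x$ and $x^*$.

By minimality, there is no set of positive measure on which all $u_x$ vanish, and none on which all $v_{x^*}$ vanish. Hence countably many of the sets $\{u_x\neq0\}$ cover the measure space up to a null set, and so do countably many of the sets $\{v_{x^*}\neq0\}$. Make the latter sets disjoint, and define $g=v_{S^*x^*}/v_{x^*}$ on each of them. By \eqref{eq:cross}, $u_{Sx}=gu_x$ for all $x$. Substituting this in \eqref{eq:cross}, and using the first covering, we see that $v_{S^*x^*}=gv_{x^*}$ for all $x^*$.

Since $\norm{g^nu_x}=\norm{u_{S^nx}}\leq\norm J\norm S^n\norm x$ for all $n$, we have $\abs g\leq\norm S$ almost everywhere on $\{u_x\neq0\}$, and hence almost everywhere. As this bound is the same for all bands, the multiplications by the functions $g$ combine to an element $c$ of $Z(G)$. The two relations for $g$ state that $cJ=JS$ and $c^*R^*=R^*S^*$.
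\end{proof}

\begin{theorem}[Bicommutants]\label{res:bicommutant}
Let $\mu$ be a spectral measure on a complemented subspace $E$ of a KB-space. Then there exist a compact Hausdorff space $\widehat X$ and a spectral measure $\widehat\mu$ on $E$, defined on the Borel subsets of $\widehat X$, such that
\[
\mu''=\W(\widehat\mu),
\]
and such that $I_{\widehat\mu}\colon\upC(\widehat X)\to\mu''$ is an isomorphism of Banach algebras. In particular, every operator in $\mu''$ is of scalar type.
\end{theorem}

\begin{proof}
Let $(G,\nu,J,R)$ be as in Theorem~\ref{res:dilation}, and set
\[
\mathcal N=Z(G)\cap\{JTR:T\in\mu'\}'.
\]
This is a strongly closed unital subalgebra of $Z(G)$. In the complex case, it is closed under conjugation by Lemma~\ref{res:fuglede}. Hence it is isomorphic, as a Banach lattice algebra, to a space $\upC(\widehat X)$.

We claim that $\Phi(c)=RcJ$ defines an algebra isomorphism from $\mathcal N$ onto $\mu''$. Elements $c$ of $\mathcal N$ commute with $JR$, so that
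\[
J\Phi(c)=cJ\quad\text{and}\quad\Phi(c)R=Rc.
\]
It follows that $\Phi$ is multiplicative. It is injective, because a central operator that vanishes on $JE$ vanishes on the dense ideal that $JE$ generates. For $T\in\mu'$, we have
\[
T\Phi(c)=R(JTR)cJ=Rc(JTR)J=\Phi(c)T,
\]
so that $\Phi(c)\in\mu''$. Conversely, take $S\in\mu''$. Proposition~\ref{res:lifting} supplies a $c\in Z(G)$ with $cJ=JS$ and $Rc=SR$. For $T\in\mu'$, we then have $cJTR=JSTR=JTSR=JTRc$. Thus $c\in\mathcal N$, and $\Phi(c)=S$. This proves the claim.

The isomorphism $\upC(\widehat X)\to\mathcal N$ is a unital positive representation on the KB-space $G$. By \cite[Theorem~7.2]{dJJ} (see also \cite{dJR}), such a representation is given by integration against a spectral measure $\widehat\nu$ with values in the strong closure of its image. Here this closure is $\mathcal N$. Hence $\widehat\mu=\Phi\circ\widehat\nu$ has the required properties.
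\end{proof}

As a consequence, von Neumann's theorem can fail for one reason only.

\begin{corollary}\label{res:obstruction}
In the situation of Theorem~\ref{res:bicommutant}, the following are equivalent:
\begin{enumerate}
\item $\mu''=\W(\mu)$;
\item whenever $E=E_1\oplus E_2$ for invariant subspaces between which there is no non-zero intertwining operator in either direction, $E_1=\mu(\Delta)E$ for some $\Delta\in\Omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
The projections that belong to such decompositions are precisely the idempotents in $\mu''$. By Theorem~\ref{res:bicommutant}, their span is norm dense in $\mu''$.
\end{proof}

\begin{theorem}[Hyperinvariant subspaces]\label{res:hyperinvariant}
Suppose that $\mu$ has a positive dilation, as is the case on a complemented subspace of a KB-space. Then every hyperinvariant subspace is the range of a projection in $\mu'$. The algebraic sum of two hyperinvariant subspaces is closed, and the hyperinvariant subspaces form a distributive lattice.
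\end{theorem}

\begin{proof}
For a hyperinvariant subspace $H$, let $b_H$ be the band projection onto the closed ideal of $G$ that is generated by $JH$. This ideal is the closed span of the elements $bJx$, where $b$ is a band projection and $x\in H$. Since $RbJ\in\mu'$, we have $Rb_HG\subseteq H$. As $Rb_HJx=x$ for $x\in H$, the operator $Rb_HJ$ is the required projection.

If $x$ is in the closure of $H_1+H_2$, then $Jx$ is in the range of $b_{H_1}\vee b_{H_2}$, so that
\[
x=Rb_{H_1}Jx+Rb_{H_2}(I-b_{H_1})Jx\in H_1+H_2.
\]
If $x$ also lies in a third hyperinvariant subspace, then so do both terms. This gives the distributive law.
\end{proof}

\begin{theorem}[Cyclic vectors]\label{res:cyclic}
Let $\mu$ be a spectral measure on a separable complemented subspace $E$ of a KB-space.
\begin{enumerate}
\item We have $\mu'=\W(\mu)$ if and only if $\mu$ has a cyclic vector.
\item The algebra $\mu'$ is commutative if and only if there is an isomorphism of $E$ onto an order continuous Banach function space that carries $\mu'$ onto the algebra of all multiplications by bounded measurable functions.
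\end{enumerate}
\end{theorem}

\begin{proof}
If there is a cyclic vector, then $\mu'=\W(\mu)$ by the facts in Section~\ref{sec:preliminaries}. Conversely, suppose that $\mu'=\W(\mu)$, and take a dense sequence $(x_n)$ in $E$. Each $E(x_n)$ is hyperinvariant, so that $E(x_n)=\mu(\Delta_n)E$ for some $\Delta_n$ by Theorem~\ref{res:hyperinvariant}. Set $\Gamma_n=\Delta_n\setminus\bigcup_{k<n}\Delta_k$ and $x=\sum_nt_n\mu(\Gamma_n)x_n$, with sufficiently small $t_n>0$. Then $E(x)$ contains $\mu(\Gamma_n)E(x_n)=\mu(\Gamma_n)E$ for all $n$. Hence it contains every $x_n$, and $x$ is cyclic.

If $\mu'$ is commutative, then $\mu'=\mu''=\W(\widehat\mu)$, and $\widehat\mu'=\mu'''=\mu'$. By the first part, $\widehat\mu$ has a cyclic vector, which yields the function space. The converse is clear.
\end{proof}

\section{Finitely generated spectral measures}\label{sec:multiplicity}

\noindent In this section, $\mu$ is a spectral measure on a finitely generated space $E$, and $m$ is a control measure. We say that generators $x_1,\dotsc,x_k$ form a \emph{basis} when there are $x_1^*,\dotsc,x_k^*\in E^*$ such that $\det([x_i,x_j^*])\neq0$ almost everywhere. The first lemma is a form of Bade's decomposition into parts of uniform multiplicity \cite{Bade}.

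\begin{lemma}\label{res:uniform_parts}
If $E$ is generated by $x_1,\dotsc,x_n$, then there is a finite measurable partition of $X$ such that, for each of its sets $Y$, the space $\mu(Y)E$ is zero or has a basis \textup{(}over $Y$\textup{)} with at most $n$ elements.
\end{lemma}

\begin{proof}
For $A\subseteq\{1,\dotsc,n\}$, let $D_A$ be the essential union of the sets $\{\det([x_i,x_j^*])_{i,j\in A}\neq0\}$ over all choices of functionals, with $D_\emptyset=X$. This union is attained by a single choice. Indeed, countably many choices suffice; make the corresponding sets disjoint, apply the adjoints of their spectral projections to the functionals, and sum with small positive coefficients.

Partition $X$ into sets $Y_A\subseteq D_A$ such that $Y_A\cap D_B=\emptyset$ whenever $B\supsetneq A$. Take $l\notin A$ and $x^*\in E^*$. The determinant for $A$, bordered by $x_l$ and $x^*$, vanishes on $Y_A$. Expanding it, we find measurable functions $c_i$, independent of $x^*$, with $[x_l,x^*]=\sum_{i\in A}c_i[x_i,x^*]$ on $Y_A$. Hence $\mu(\Delta)x_l=\sum_{i\in A}I_\mu(\chi_\Delta c_i)x_i$ whenever the $c_i$ are bounded on $\Delta\subseteq Y_A$. Letting $\Delta$ increase to $Y_A$, we see that the $\mu(Y_A)x_i$ for $i\in A$ generate $\mu(Y_A)E$.
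\end{proof}

The next lemma selects one idempotent of rank one from an integral representation of the identity matrix.

\begin{lemma}\label{res:auerbach}
Let $\kappa$ be a finite positive Borel measure with compact support in $\KK^k\times\KK^k$ such that $\int\xi_i\eta_j\di\kappa(\xi,\eta)=\delta_{ij}$. Then there are $\xi^0,\eta^0\in\KK^k$ with $\xi^0\cdot\eta^0=1$ such that
\[
\abs{a\cdot\xi^0}\,\abs{b\cdot\eta^0}\leq k\int\abs{a\cdot\xi}\,\abs{b\cdot\eta}\di\kappa(\xi,\eta)
\]
for all $a,b\in\KK^k$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the span of the functions $\xi_i\eta_j$ on the support of $\kappa$, with the norm of $\upL^1(\kappa)$. Take an Auerbach basis $\varphi_1,\dotsc,\varphi_d$ of $\mathcal V$, and set $h=\sum_l\abs{\varphi_l}$. Then $\abs\varphi\leq\norm\varphi_1h$ on the support for all $\varphi\in\mathcal V$, and
\[
\int h\di\kappa=d\leq k^2\leq k\int\abs{\xi\cdot\eta}\di\kappa.
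\]
Since $\xi\cdot\eta$ vanishes where $h$ does, the support contains a point $(\xi,\eta)$ with $0<h(\xi,\eta)\leq k\abs{\xi\cdot\eta}$. Take $\xi^0=\xi/(\xi\cdot\eta)$ and $\eta^0=\eta$.
\end{proof}

\begin{proposition}\label{res:split}
Suppose that $E$ has local unconditional structure and a basis $x_1,\dotsc,x_k$, where $k\geq1$. Then there is a projection $P\in\mu'$ such that $PE$ is cyclic and $(I-P)E$ is generated by $k-1$ vectors.
\end{proposition}

\begin{proof}
\emph{Step 1: coordinates.} The inverse of the matrix $([x_i,x_j^*])$ becomes bounded after multiplication by a suitable measurable $w>0$. Taking the corresponding combinations of the $x_j^*$, we can arrange that $[x_i,x_j^*]=w\delta_{ij}$. After replacing $m$ with $wm$, we have $[x_i,x_j^*]=\delta_{ij}$. For bounded measurable $a,b\colon X\to\KK^k$, set
\[
x(a)=\sum_iI_\mu(a_i)x_i,\qquad x^*(b)=\sum_jI_\mu(b_j)^*x_j^*.
\]
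Then $\pair{x(a),x^*(b)}=\int a\cdot b\di m$. In particular, $x(a)$ determines $a$ almost everywhere. The $x(a)$ are dense in $E$. If $x^*\in E^*$, and $b=([x_i,x^*])_i$ is bounded on $\Delta$, then $\mu(\Delta)^*x^*=x^*(\chi_\Delta b)$, since both sides agree on all $x(a)$. Letting $\Delta$ increase to $X$, we obtain
\begin{equation}\label{eq:norming}
\norm x\leq M\sup\{\abs{\pair{x,x^*(b)}}:\norm{x^*(b)}\leq1\}
\end{equation}
for $x\in E$.

\emph{Step 2: an integral representation.} Take $G$, $\nu$, $J$, and $K$ as in Proposition~\ref{res:preliminary_dilation}, and set $C=\norm J\norm K$, $y=\sum_i\abs{Jx_i}$, and $y^*=\sum_j\abs{Kx_j^*}$. By Kakutani's theorem, the ideal that is generated by $y$ is a space $\upC(L)$, with $y$ as the constant function $1$. On this ideal, $\nu(\Delta)$ is the multiplication by the characteristic function of a clopen set $\widetilde\Delta$. A simple function $a$ on $X$ thus gives a simple function $\widetilde a$ on $L$. The functional $y^*$ restricts to a Radon measure $\lambda$ on $L$, and $Kx_j^*$ restricts to $v_j\lambda$ for a Borel function $v_j$ with $\abs{v_j}\leq1$. Set $u_i=Jx_i\in\upC(L)$, $u=(u_i)_i$, and $v=(v_j)_j$.

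For simple $a$ and $b$, we have $Jx(a)=\widetilde a\cdot u$, and $Kx^*(b)$ restricts to $(\widetilde b\cdot v)\lambda$. Consequently,
\begin{align}
\int_{\widetilde\Delta}u_iv_j\di\lambda&=\pair{\mu(\Delta)x_i,x_j^*}=\delta_{ij}m(\Delta),\label{eq:identity}\\
\int_L\abs{\widetilde a\cdot u}\,\abs{\widetilde b\cdot v}\di\lambda&\leq C\norm{x(a)}\,\norm{x^*(b)}.\label{eq:absolute}
\end{align}
For \eqref{eq:absolute}, note that its left hand side is the supremum of $\abs{\pair{zJx(a),Kx^*(b)}}$ over all $z\in\upC(L)$ with $\abs z\leq1$.

\emph{Step 3: disintegration.} Let $B=\{(\xi,\eta):\abs\xi\leq1,\ \abs\eta\leq1\}$. For $\varphi\in\upC(B)$, the additive set function $\Delta\mapsto\int_{\widetilde\Delta}\varphi(u,v)\di\lambda$ is $\sigma$-additive and absolutely continuous with respect to $m$, because $\lambda(\widetilde\Delta)\leq\norm{y^*}\sum_i\norm{J\mu(\Delta)x_i}$. Taking densities gives a positive operator from $\upC(B)$ into $\upL^1(m)$. As $\upC(B)$ is separable, this operator is given by a measurable family $(\kappa_t)_{t\in X}$ of finite positive measures on $B$:
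\[
\int_{\widetilde\Delta}\varphi(u,v)\di\lambda=\int_\Delta\int_B\varphi\di\kappa_t\di m(t).
\]
By \eqref{eq:identity}, almost every $\kappa_t$ satisfies the hypothesis of Lemma~\ref{res:auerbach}. For $a,b\in\KK^k$, set $N_t(a,b)=\int_B\abs{a\cdot\xi}\,\abs{b\cdot\eta}\di\kappa_t$. Then \eqref{eq:absolute} becomes
\begin{equation}\label{eq:N}
\int_XN_t(a(t),b(t))\di m(t)\leq C\norm{x(a)}\,\norm{x^*(b)}
\end{equation}
for simple $a$ and $b$. Since $t\mapsto\kappa_t(B)$ is integrable, uniform approximation extends this to all bounded measurable $a$ and $b$.

\emph{Step 4: selection.} Consider the triples $(t,\xi,\eta)\in X\times\KK^k\times\KK^k$ such that
\begin{equation}\label{eq:selected}
\xi\cdot\eta=1\quad\text{and}\quad\abs{a\cdot\xi}\,\abs{b\cdot\eta}\leq kN_t(a,b)\text{ for all }a,b\in\KK^k.
\end{equation}
It suffices to test countably many $a$ and $b$, so these triples form a set in the product $\sigma$-algebra. By Lemma~\ref{res:auerbach}, almost all of its sections over $X$ are non-empty. The von Neumann--Aumann selection theorem \cite[Theorem~III.22]{CV} yields measurable maps $\xi,\eta\colon X\to\KK^k$ such that $(t,\xi(t),\eta(t))$ satisfies \eqref{eq:selected} for almost all $t$.

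\emph{Step 5: the projection.} Consider those bounded $a$ that vanish outside a set on which $\xi$ and $\eta$ are bounded. The corresponding $x(a)$ form a dense subspace of $E$, on which we define
\[
Px(a)=x\big((a\cdot\xi)\eta\big).
\]
By \eqref{eq:selected} and \eqref{eq:N},
\[
\abs{\pair{Px(a),x^*(b)}}\leq\int_X\abs{a\cdot\xi}\,\abs{b\cdot\eta}\di m\leq kC\norm{x(a)}\,\norm{x^*(b)}.
\]
In view of \eqref{eq:norming}, $P$ extends to an operator on $E$. It commutes with $\mu$, and $P^2=P$ because $\xi\cdot\eta=1$. Its range is generated by $x(\eta/\abs\eta)$.

Finally, partition $X$ into sets $Y_1,\dotsc,Y_k$ such that $\abs{\eta_l}=\abs\eta$ on $Y_l$. Since $x(\chi_{Y_l}\eta/\eta_l)$ is in the range of $P$, we have
\[
\mu(Y_l)(I-P)x_l=-\sum_{i\neq l}I_\mu(\chi_{Y_l}\eta_i/\eta_l)(I-P)x_i.
\]
Hence each $\mu(Y_l)(I-P)E$ has $k-1$ generators. Adding these over $l$ gives $k-1$ generators of $(I-P)E$.
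\end{proof}

\begin{theorem}[Hahn--Hellinger theorem for Banach lattices]\label{res:hahn_hellinger}
Let $E$ be a Banach lattice or, more generally, a Banach space with local unconditional structure. Let $\mu$ be a spectral measure on $E$ for which $E$ has $n$ generators, and let $m$ be a control measure.
\begin{enumerate}
\item The space $E$ is a direct sum of $n$ cyclic subspaces. More precisely, there are measurable sets $X=X_1\supseteq\dotsb\supseteq X_n$, and order continuous Banach function spaces $F_j$ over $(X_j,m)$, such that $\mu$ is similar to the multiplication by characteristic functions on $F_1\oplus\dotsb\oplus F_n$.
\item The $X_j$ are unique up to null sets. Let $H_1,\dotsc,H_n$ be a second choice of function spaces, and set $X_{n+1}=\emptyset$. Then each $X_k\setminus X_{k+1}$ has a finite measurable partition such that, for each of its sets $Y$, there are a permutation $\sigma$ of $\{1,\dotsc,k\}$ and nowhere vanishing measurable functions $w_j$ on $Y$ with
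\[
\chi_YH_{\sigma(j)}=w_j\chi_YF_j\qquad(j=1,\dotsc,k).
\]
Conversely, function spaces that are related in this way give similar spectral measures.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove part (1) by induction, starting from the zero space. Let $Y$ be a set in the partition of Lemma~\ref{res:uniform_parts}. Local unconditional structure passes to complemented subspaces, so Proposition~\ref{res:split} and the induction hypothesis show that $\mu(Y)E$ is a direct sum of $n$ cyclic subspaces, some of which may be zero. A finite sum of cyclic subspaces over disjoint sets is cyclic. Hence $E$ is a direct sum of $n$ cyclic subspaces, each of which is a function space over a subset of $X$. To make these subsets decreasing, split $X$ into the atoms of the finite algebra that they generate, and on each atom list the non-zero summands first.

We turn to part (2). A similarity between two such models is given by a matrix $(t_{ij})$ of measurable functions, where $t_{ij}$ multiplies $F_j$ boundedly into $H_i$. Its inverse is given by a matrix $(s_{ji})$. The two matrices are inverse to each other almost everywhere, so they are square. This shows that the $X_j$ are unique.

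On $X_k\setminus X_{k+1}$, expand the identity $\det(t_{ij})\det(s_{ji})=1$. This gives a finite partition such that, on each of its sets $Y$, there are permutations $\sigma$ and $\tau$ with
\[
\prod_j\abs{t_{\sigma(j)j}}\prod_i\abs{s_{\tau(i)i}}\geq(k!)^{-2}.
\]
Over $Y$, let $T$ and $S$ be the operators that are obtained by keeping only these entries. Then $(ST)^{k!}$ is diagonal. Its entries are essentially bounded, as each of them multiplies a function space into itself, and their product is bounded away from zero. Hence each entry is bounded away from zero, and $ST$ is invertible. So is $TS$, for the same reason. Thus $T$ is an isomorphism, and we can take $w_j=t_{\sigma(j)j}$. The converse follows from the closed graph theorem.
\end{proof}

The hypothesis on $E$ is necessary, as the following consequence records.

\begin{corollary}
For a Banach space $E$ with a spectral measure $\mu$ for which it is finitely generated, the following are equivalent:
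\begin{enumerate}
\item $E$ has local unconditional structure;
\item $E$ is a finite direct sum of cyclic subspaces;
\item $\mu$ is similar to a positive spectral measure on a Banach lattice;
\item $E$ is isomorphic to a Banach lattice.
\end{enumerate}
\end{corollary}

\section{A spectral theorem for bounded algebra homomorphisms}\label{sec:spectral_theorem}

\noindent We now combine the preceding sections. Compact spaces and unital homomorphisms suffice, since a bounded representation of $\upC_0(X)$ extends to a unital representation of the continuous functions on the one-point compactification of $X$.

\begin{theorem}[Bounded representations of $\upC(X)$ on KB-spaces]\label{res:spectral_theorem}
Let $X$ be a compact Hausdorff space, let $E$ be a complemented subspace of a KB-space, and let $\pi$ be a bounded unital representation of $\upC(X)$ on $E$. Let $\mu$ be its regular spectral measure.
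\begin{enumerate}
\item There is a unital positive representation of $\upC(X)$ on a KB-space $G$, and a decomposition $G=G_1\oplus G_2$ into invariant subspaces, such that $\pi$ is similar to the restriction to $G_1$.
\item The bicommutant $\pi(\upC(X))''$ equals $\W(\widehat\mu)$ for a spectral measure $\widehat\mu$ on $E$.
\item Every subspace that is invariant under $\pi(\upC(X))'$ is the range of a projection in $\pi(\upC(X))'$.
\item If $E$ is separable, then $\pi$ has a cyclic vector if and only if $\pi(\upC(X))'=\W(\mu)$.
\item If $\pi$ has $n$ generators, then it is a direct sum of $n$ cyclic representations, and it is similar to a positive representation on a KB-space.
\end{enumerate}
\end{theorem}

\begin{proof}
As $E$ is weakly sequentially complete, there is a regular Borel spectral measure $\mu$ with $\pi(f)=I_\mu(f)$ for $f\in\upC(X)$; see \cite[Section~XVII.2]{DS}. By the uniqueness in the Riesz representation theorem, $\pi$ and $\mu$ have the same commutant and the same invariant subspaces. Now apply Theorems~\ref{res:dilation}, \ref{res:bicommutant}, \ref{res:hyperinvariant}, \ref{res:cyclic}, and~\ref{res:hahn_hellinger}. The lattice in part (5) is a KB-space because it does not contain $c_0$.
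\end{proof}

\begin{remark}
A scalar-type operator on a complex Banach space has the same commutant as its resolution of the identity; see \cite[Section~XV.3]{DS}. Hence parts (2) and (3) also describe the bicommutant and the hyperinvariant subspaces of a single scalar-type operator on $E$.
\end{remark}

\section{\texorpdfstring{$\upL^p$}{Lp}-spaces}\label{sec:Lp}

\noindent We write $\upL^p=\upL^p[0,1]$ and $\upL^p(\upL^2)=\upL^p([0,1];\upL^2[0,1])$. The latter is a Banach function space over the unit square. The multiplication by $\varphi$ is denoted by $M_\varphi$.

\subsection{Multiplication operators}

For $\upL^p$, the space of the dilation can be identified. This gives the spectral theorem in its multiplicative form.

\begin{theorem}[Scalar-type operators on $\upL^p$]\label{res:Lp_model}
Let $1\leq p<\infty$. An operator $T$ on $\upL^p$ is of scalar type if and only if there are a $\varphi\in\upL^\infty([0,1]^2)$ and operators $J\colon\upL^p\to\upL^p(\upL^2)$ and $R\colon\upL^p(\upL^2)\to\upL^p$ such that
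\[
RJ=I,\qquad JT=M_\varphi J,\qquad TR=RM_\varphi.
\]
\end{theorem}

\begin{proof}
If these relations hold, then $JR$ commutes with $M_\varphi$. By Lemma~\ref{res:fuglede} and dominated convergence, it commutes with $M_{g\circ\varphi}$ for all bounded Borel functions $g$. Hence $\Delta\mapsto RM_{\chi_\Delta\circ\varphi}J$ is a spectral measure on the essential range of $\varphi$, and $T$ is the integral of the identity function.

Conversely, let $T=I_\mu(f)$, and apply Proposition~\ref{res:return} with $E=F=\upL^p$. The relations then hold on $G_0$, with the central operator $I_\nu(f)$ in place of $M_\varphi$. The lattice $G$ is an ultraproduct of spaces $\upL^p(\ell^2_n)$. Such an ultraproduct is lattice isometric to a band in a space $\upL^p(m_1;\upL^2(m_2))$; see \cite{HLR} and \cite{HR}. Hence so is its closed ideal $G_0$. Since $J\upL^p$ is separable, $G_0$ is carried by a product of two $\sigma$-finite sets. After restricting to these and changing densities, $m_1$ and $m_2$ are probability measures. Extend $R$ and $I_\nu(f)$ by zero on the band complementary to $G_0$. Then $I_\nu(f)=M_\varphi$ for some $\varphi\in\upL^\infty(m_1\times m_2)$.

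Next, restrict $m_1$ and $m_2$ to countably generated $\sigma$-algebras for whose product $\varphi$ and a dense sequence in $J\upL^p$ are measurable. Finally, multiply both measure spaces by $[0,1]$, regard $\varphi$ and the $Jx$ as constant in the new variables, and compose $R$ with the averaging over these. Each step preserves the three relations. The two resulting measure algebras are separable and atomless, and hence isomorphic to that of $[0,1]$.
\end{proof}

\subsection{Bicommutants}

Theorem~\ref{res:bicommutant} does not say how large $\mu''$ is in comparison with $\W(\mu)$. We shall see that there is no restriction. The idea of using mutually incomparable function spaces goes back to Dieudonn\'e \cite{D1}. Here the incomparability comes from the following observation.

\begin{lemma}\label{res:exponents}
Let $p>2$, and let $\mu_1$ and $\mu_2$ be spectral measures on $E_1$ and $E_2$ that are intertwined by $T\colon E_1\to E_2$. Take $x\in E_1$ and $c\geq0$. Suppose that, for every $N$, there is a partition $\Delta_1,\dotsc,\Delta_N$ such that $\norm{\mu_1(\Delta_l)x}\leq cN^{-1/2}$ for all $l$, and $\norm z^p=\sum_l\norm{\mu_2(\Delta_l)z}^p$ for all $z\in E_2$. Then $Tx=0$.
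\end{lemma}

\begin{proof}
We have $\norm{Tx}^p=\sum_l\norm{T\mu_1(\Delta_l)x}^p\leq c^p\norm T^pN^{1-p/2}$ for all $N$.
\end{proof}

\begin{theorem}[Prescribed bicommutants]\label{res:realisation}
Let $1<p<\infty$, $p\neq2$. Let $Z$ be a standard probability space, and let $q\colon Z\to[0,1]$ be a measurable function whose distribution is the Lebesgue measure. Then there is an order continuous Banach function space $E$ over $Z$, isomorphic to $\upL^p$ as a Banach space, on which
\[
\{M_q\}'=\{M_q\}''=\{M_\varphi:\varphi\in\upL^\infty(Z)\}.
\]
\end{theorem}

The Borel functions of $M_q$, on the other hand, are only the $M_{g\circ q}$.

\begin{proof}
Let $Y=\{0,1\}^\NN$, with a Borel probability measure that has a non-zero continuous part and infinitely many atoms. By Rokhlin's classification of factor maps \cite{Rok}, we may assume, after passing to an equivalent measure, that $Z$ is a subset of positive measure of the product space $[0,1]\times Y$, and that $q$ is the first coordinate.

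Identify $[0,1]$, as a measure space, with $([0,1]^2)^\NN$, and write its points as $t=(t_j^0,t_j^1)_{j\in\NN}$. The map
\[
(t,y)\mapsto\Big(\big(y,(t_j^{y_j})_j\big),\,(t_j^{1-y_j})_j\Big)
\]
is an isomorphism of $[0,1]\times Y$ onto $S\times[0,1]^\NN$, where $S=Y\times[0,1]^\NN$. Let $G$ be the function space over $[0,1]\times Y$ that corresponds to $\upL^p(S;\upL^2([0,1]^\NN))$. Thus $t_j^i$ is an outer variable, with exponent $p$, where $y_j=i$, and an inner variable, with exponent $2$, where $y_j\neq i$. Set $E=\chi_ZG$.

By Khintchine's inequality, $G$ is isomorphic to a complemented subspace of $\upL^p$, and hence so is $E$. Let $S_0$ be the set of $s\in S$ over which the section of $Z$ has positive measure. The functions $f(s)\chi_Z(s,\cdot)/\norm{\chi_Z(s,\cdot)}_2$ form a copy of the atomless space $\upL^p(S_0)$ in $E$, which is complemented by the fibrewise orthogonal projection. Pe\l czy\'nski's decomposition method shows that $E$ is isomorphic to $\upL^p$.

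Let $T$ be an operator on $G$ that commutes with the multiplication by the first coordinate. By dominated convergence, it commutes with all bounded measurable functions of $t$. We show that it is a multiplication operator. Passing to the adjoint if necessary, we may assume that $p>2$. Fix $j\in\NN$ and $i\in\{0,1\}$, and let $b$ be the multiplication by the characteristic function of $\{y_j=i\}$. Let $\Delta_1,\dotsc,\Delta_N$ be obtained by dividing the range of $t_j^i$ into $N$ equal intervals. For bounded $f\in(I-b)G$, we have $\norm{\chi_{\Delta_l}f}\leq\norm f_\infty N^{-1/2}$. For $z\in bG$, we have $\norm z^p=\sum_l\norm{\chi_{\Delta_l}z}^p$. By Lemma~\ref{res:exponents} and density, $bT(I-b)=0$. Replacing $i$ with $1-i$ gives $(I-b)Tb=0$. Hence $T$ commutes with $b$.

As this holds for all $j$, a monotone class argument shows that $T$ commutes with all of $\upL^\infty([0,1]\times Y)$. It is therefore a multiplication operator. An operator on $E$ that commutes with $M_q$ can be extended by zero to $G$, so $\{M_q\}'$ is as stated. This algebra is its own commutant.
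\end{proof}

\begin{corollary}
Let $1\leq p<\infty$. Then $\mu''=\W(\mu)$ for every spectral measure $\mu$ on $\upL^p$ if and only if $p=1$ or $p=2$.
\end{corollary}

\begin{proof}
Theorem~\ref{res:realisation} excludes the other $p$. For $p=2$, every spectral measure is similar to a self-adjoint one \cite[Section~XV.6]{DS}, and von Neumann's theorem applies.

Let $p=1$, and let $m$ be a control measure. The vector measures $\mu(\,\cdot\,)y$ have finite variation; see \cite{LP} and \cite{MT}. Those $y$ for which this variation has a bounded density with respect to $m$ are therefore dense. For such $y$, the map $f\mapsto I_\mu(f)y$ extends to an operator $A_y$ on $\upL^1(m)$, and $x\mapsto A_y[x,x^*]$ belongs to $\mu'$ for each $x^*$. If $S\in\mu''$, it follows that
\[
[Sx,x^*]\,[y,y^*]=[x,x^*]\,[Sy,y^*]
\]
for all $x$, $x^*$, and $y^*$. By convergence in measure, this holds for all $y$. Countably many of the sets $\{[x,x^*]\neq0\}$ cover $X$ up to a null set, so there is a measurable $g$ with $[Sy,y^*]=g[y,y^*]$ for all $y$ and $y^*$. Iteration, as in Proposition~\ref{res:lifting}, gives $\abs g\leq\norm S$. Hence $S=I_\mu(g)$.
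\end{proof}

The same construction shows that Theorem~\ref{res:hahn_hellinger} needs a restriction on the multiplicity.

\begin{corollary}
Let $1<p<\infty$, $p\neq2$. There is a spectral measure on $\upL^p$ for which no non-zero cyclic subspace has an invariant complement.
\end{corollary}

\begin{proof}
In Theorem~\ref{res:realisation}, take $Z=[0,1]^2$ with $q$ the first coordinate, and consider the spectral measure of $M_q$. The range of a projection in its commutant is $\chi_DE$ for some $D\subseteq Z$. If this range is cyclic, then every operator on it that commutes with $M_q$ is a function of $M_q$. In particular, the second coordinate is almost everywhere on $D$ a function of the first. By Fubini's theorem, $D$ is a null set.
\end{proof}

\section{Two examples}\label{sec:examples}

\noindent The first example shows that complementation cannot be omitted from Theorems~\ref{res:bicommutant} and~\ref{res:cyclic}, and that Theorem~\ref{res:hahn_hellinger} fails on subspaces of Banach lattices. Measuring different directions in different norms is the method of \cite{D2}; see \cite{KT} for atomic versions.

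\begin{example}
Let $2<p<\infty$, $r\geq2$, and $X=[0,1]^r$. Let $F_j$ be the mixed norm space over $X$ with $t_j$ as outer variable, with exponent $p$, and the others as inner variables, with exponent $2$. Let $V_1,\dotsc,V_r$ be subspaces of $\KK^n$ with zero intersection, and let $q_j$ be an $n\times n$ matrix with kernel $V_j$. Let $E$ consist of the measurable $f\colon X\to\KK^n$ such that $q_jf\in F_j^n$ for all $j$, with the norm $\sum_j\norm{q_jf}$. It is isomorphic to a subspace of $\upL^p$. The multiplication by characteristic functions is a spectral measure $\mu$ on $E$, and the constant functions generate $E$.

Every $T\in\mu'$ is the multiplication by a matrix function $\tau$, determined by the images of the constants. If $a\in V_j$, and $\Delta$ is a strip of width $1/N$ in the variable $t_j$, then $\norm{\chi_\Delta a}=N^{-1/2}\norm a$. Lemma~\ref{res:exponents}, applied to the coordinates of $q_jT$, shows that $q_jTa=0$. Thus $\tau(t)$ leaves every $V_j$ invariant for almost all $t$. Conversely, a constant matrix with this property defines an element of $\mu'$.

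Take three distinct lines in $\KK^2$. Then $\tau$ is scalar, so that $\mu'=\W(\mu)$. Yet $E$ is not cyclic, since it contains two pointwise independent functions. As all projections in $\mu'$ are spectral, $E$ is not a direct sum of cyclic subspaces either.

Next, let $A\neq0$ be a nilpotent $2\times2$ matrix. In $\KK^2\oplus\KK^2$, take the two summands, the diagonal, and the graph of $A$. The matrices that leave these invariant are the linear combinations of $I$ and $A\oplus A$. Hence $\mu'$ is commutative, and $\mu''=\mu'$ contains a non-zero nilpotent operator, which is not of scalar type.
\end{example}

The second example shows that Theorem~\ref{res:dilation} and the conclusion of Theorem~\ref{res:hyperinvariant} do not extend to all Banach lattices with order continuous norms.

\begin{example}
Let $X=[0,1]^\NN$ with the product measure $m$, and let $H=\upL^2(m)$. Take an essentially unbounded $h\in\upL^2[0,1]$ of norm one, and set $h_n(t)=h(t_n)$. Let $\mathbb E_n$ be the conditional expectation with respect to the first $n-1$ coordinates. Consider
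\[
E=\{(u_n+h_n\mathbb E_nf)_n:(u_n)_n\in c_0(H),\ f\in H\}\subseteq\ell^\infty(H).
\]
Since $\norm{h_n\mathbb E_nf}=\norm{\mathbb E_nf}\to\norm f$, the space $E$ is isomorphic to $c_0(H)\oplus H$, a Banach lattice with an order continuous norm. The $\abs{h_n}^2$ are uniformly integrable, so $\norm{h_n(f-\mathbb E_nf)}\to0$ for bounded $f$. Hence $E$ is the closure of $c_0(H)+\upL^\infty(m)(h_n)_n$. It follows that coordinatewise multiplication defines a spectral measure $\mu$ on $E$, and that the induced measure on $E/c_0(H)\simeq H$ is again given by multiplication.

Let $T\colon H\to E$ intertwine the multiplications. The coordinates $u_n+h_n\mathbb E_nf$ of $T1$ are then essentially bounded by $\norm T$. For $\delta>0$, independence gives
\[
m\big(\abs{\mathbb E_nf}>\delta\big)\,m\big(\abs{h_n}>(\norm T+1)/\delta\big)\leq m\big(\abs{u_n}>1\big)\to0.
\]
The second factor is positive and does not depend on $n$, so $f=0$. Thus $TH\subseteq c_0(H)$.

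Applied to the restrictions of an element of $\mu'$ to the coordinates of $c_0(H)$, this shows that $c_0(H)$ is hyperinvariant. It also shows that $c_0(H)$ has no invariant complement, since such a complement would be the range of an injective intertwining operator from $H$. By Theorem~\ref{res:hyperinvariant}, $\mu$ has no positive dilation.
\end{example}

\end{document}
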